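# Cylindrical prime Fano varieties that are not stably rational

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit smooth complex Fano varieties $X$ with $\operatorname{Pic}X=\mathbb Z K_X$ that contain a cylinder and are not stably rational. They have dimensions $17,39,69,\dots$. This answers a question and solves a problem of Cheltsov, Park, Prokhorov and Zaidenberg. The examples are moduli spaces of stable objects in the Kuznetsov component of a cubic threefold.

## 1. Introduction

We work over $\mathbb C$. A *cylinder* in a variety $X$ is a nonempty open subset isomorphic to $Z\times\mathbb A^1$, with $Z$ affine. If $X$ is smooth and projective with $\operatorname{Pic}X\cong\mathbb Z$, then its affine cones admit an effective $\mathbb G_a$-action exactly when $X$ contains a cylinder [KPZ14, Corollary 0.3]. The survey [CPPZ] poses the following.

> **Question** [CPPZ, Question 1.7]. Is it true that all cylindrical smooth Fano varieties of Picard rank one are rational?
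>
> **Problem** [CPPZ, Problem 1.9]. Find a cylindrical smooth Fano variety of dimension $\ge4$ whose Picard group is generated by its anticanonical divisor.

**Previous results.** The Question has a positive answer in dimension at most four [CPPZ, Proposition 1.5 and Corollary 1.6]. The known cylindrical smooth Fano varieties with $\operatorname{Pic}X=\mathbb ZK_X$ are threefolds. Cylinders were found in genus 12 [KPZ11], then in codimension one families of genus 9 and 10 [KPZ14], and recently in all threefolds of these two genera [G26]. The fourfolds of [PZ, HHT] are rational and have index at least two. To my knowledge, both the Question and the Problem have remained open.

**New results.** Let $Y$ be a smooth cubic threefold and $J$ its intermediate Jacobian. The Kuznetsov component of $Y$ has numerical Grothendieck group $\mathbb Z^2$, in coordinates fixed in §2. For a primitive class $v$, let $M(v)$ be the moduli space of stable objects. Let $M(v)_c$ be the fibre of its Abel–Jacobi map over $c\in J$.

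Li, Lin, Pertusi and Zhao [LLPZ] proved that if $\dim M(v)>5$, the general fibre is a smooth Fano variety with primitive canonical class. They left its Picard rank open.

**Theorem A.** *Let $a\ge4$ be even, let $c\in J$ be general, and put $X=M(a,1)_c$. This is a smooth Fano variety of dimension $a^2+a-3$, and:*

1. *$X$ contains an open subset isomorphic to $Z\times\mathbb A^{a-3}$, with $Z$ affine.*
2. *$\operatorname{Pic}X=\mathbb ZK_X$.*
3. *If $Y$ is very general, then $X$ is not stably rational.*

Parts (1) and (2) solve the Problem. With part (3), they answer the Question negatively, even if "rational" is weakened to "stably rational" and $\mathbb A^1$ is replaced by any $\mathbb A^n$.

Part (3) is a special case of the next theorem. Up to the Serre functor, it covers all the Fano fibres of [LLPZ] of dimension greater than three.

**Theorem B.** *Suppose that $Y$ has no decomposition of the diagonal, as is the case for very general $Y$. Let $a,b$ be coprime positive integers with $a+b\ge4$. Then for general $c$, the variety $M(a,b)_c$ is not universally $\mathrm{CH}_0$-trivial. In particular it is neither stably rational nor retract rational.*

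**Method.** The cylinder comes from the idea of [KPZ14]. There, a Sarkisov link attached to a line identifies an open part of the Fano variety with the complement of a low degree hypersurface in a simpler variety. The special shape of that hypersurface yields a cylinder. Here a line on $Y$ gives a link from $X$ to a generic $\mathbb P^{a-2}$-bundle, and the hypersurface is fibrewise the zero locus of a $2\times2$ determinant. The base of the bundle is not stably rational.

Birational maps between spaces of extensions, and the use of lattice triangles to control stability, come from [LLPZ], following [KS] for curves. We need to control such a map in codimension one. Moving the line then kills the monodromy on $H^2(X)$, which gives the Picard rank. For Theorem B, we use the universal family and algebraic K-theory to transfer the obstruction of [Vo] and [EGS] from $Y$ to $X$.

## 2. Results used

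### The category

Let $\mathrm{Ku}=\langle\mathcal O_Y,\mathcal O_Y(1)\rangle^\perp\subset D^b(Y)$. Its Serre functor satisfies $S^3\cong[5]$ [Ku]. Put $T=S^{-1}[2]$. Then $T^3\cong[1]$ and
$$\operatorname{Ext}^i(A,B)^\vee\cong\operatorname{Ext}^{2-i}(TB,A).$$

As in [LLPZ], we use the basis $\alpha=3[\mathcal O_Y]-[I_\ell(1)]$, $\beta=[I_\ell]$ of the numerical Grothendieck group, where $\ell\subset Y$ is a line. Write $(x,y)=x\alpha+y\beta$. Then $T\alpha=\beta$, and
$$\chi\big((x,y),(x',y')\big)=-(xx'+yx'+yy').\tag{2.1}$$

The category has a Serre-invariant Bridgeland stability condition [BLMS, PY]. Since $T^3\cong[1]$, the element of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$ by which $T$ acts is conjugate to a rotation. We may therefore normalize so that the central charge of $(x,y)$ is $x+ye^{i\pi/3}$, and $T$ raises all phases by $1/3$.

Write $\phi$ for the phase, and $\phi^+,\phi^-$ for the largest and smallest phases of Harder–Narasimhan (HN) factors. Serre duality gives
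$$\phi^+(A)<\phi^-(B)+\tfrac13\quad\Longrightarrow\quad\operatorname{Ext}^i(A,B)=0\ \text{ for all }i\ge2.\tag{2.2}$$

### Moduli spaces

A semistable object of primitive class is stable, and stability is open in families [BLMNPS]. We use $M(v)$ only for primitive $v$ whose central charge has argument $\pi\phi$ with $-1/3\le\phi\le1/3$. It parametrizes stable objects of class $v$ and phase $\phi$. Its tangent space at $E$ is $\operatorname{Ext}^1(E,E)$.

Since (2.1) is unimodular, some $w$ has $\chi(w,v)=1$. The usual determinant argument then gives a universal family on $M(v)\times Y$.

Fix $A_0\in M(\alpha)$ and $B_0\in M(\beta)$. For $E$ of class $(x,y)$, put
$$\Phi(E)=\mathrm{AJ}\big(c_2([E]-x[A_0]-y[B_0])\big)\in J.$$
The map $\Phi$ is additive in exact triangles. On $M(v)$ it is the Abel–Jacobi morphism of [LLPZ], up to translation.

**Fact 1** [LLPZ, Theorem 1.4 and §1.2]. *For primitive $v$, the space $M(v)$ is smooth, irreducible and projective of dimension $1-\chi(v,v)$. If this dimension exceeds $5$, then $\Phi:M(v)\to J$ is surjective with connected fibres. In that case a general fibre $X$ is a smooth Fano variety, $K_X$ is primitive, and the image of $H^2(M(v),\mathbb Q)\to H^2(X,\mathbb Q)$ has dimension one.*

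**Fact 2** [BMMS, PY, CG]. *The space $M(\beta)$ is the Fano surface of lines of $Y$, and $\Phi$ is its Albanese map. The image of the differential at $\ell$ is the plane in $T_0J\cong\mathbb C^5$ corresponding to $\ell\subset\mathbb P^4$.*

In $K_0(Y)$, the class $[TE]$ equals $-[E(2)]$ plus a combination of $[\mathcal O_Y]$ and $[\mathcal O_Y(1)]$ that depends only on the numerical class of $E$. Hence $\Phi\circ T=-\Phi+\text{constant}$ on each moduli space.

So for $u\in\{\beta,\alpha,\alpha-\beta\}$, the map $\Phi:M(u)\to J$ is the Albanese map of the Fano surface, up to sign and translation. It is surjective on $\pi_1$, and differences of its values generate $J$. Also, the sum map $M(u)^3\to J$ is surjective, because three general lines span $\mathbb P^4$.

**Fact 3** [BBF+, Theorem 1.1 and the discussion preceding it]. *For $y\in Y$, the kernel $\mathcal K_y$ of the evaluation map $\mathcal O_Y^{4}\to I_y(1)$ is a stable object of $\mathrm{Ku}$ of class $(1,1)$.*

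In Facts 2 and 3 we suppress even shifts, which do not change classes in K-theory.

**Fact 4** [Vo, Theorem 1.1], [EGS, Corollary 1.4]. *Suppose that $[\Delta_Y]=[Y\times y_0]+[\Gamma]$ in $H^6(Y\times Y,\mathbb Z)$, where $\Gamma$ is a cycle supported on $D\times Y$ for some closed $D\subsetneq Y$. Then $Y$ has a Chow-theoretic decomposition of the diagonal. A very general $Y$ has no such decomposition.*

The last fact is used only for the case $a+b=4$ of Theorem B.

**Fact 5.** *For $u\in\{2\alpha,2\beta\}$ and general $c\in J$, there is a stable object $A$ of class $u$ with $\Phi(A)=c$.*

Indeed, minimal instanton bundles are semistable objects of class $2\beta$ [Q], and their Abel–Jacobi map is dominant [MT]. Strictly semistable objects of this class map into a sum of two surfaces, which is a proper subset of $J$. Applying $T^{-1}$ gives the case $2\alpha$.

## 3. Three lemmas

The first lemma is a form of the lattice triangle argument of [LLPZ].

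**Lemma 3.1.** *Let $A,B$ be stable with $0<\phi(B)-\phi(A)<1$. Let $C$ be the cone of a nonzero map $h:A\to B$.*

1. *All HN factors of $C$ have phase in the open interval $(\phi(B),\phi(A)+1)$.*
2. *Let $C_1\to C\to C_2$ be a nontrivial step of the HN filtration, so that $\phi^-(C_1)>\phi^+(C_2)$. Then the lattice point $p=[A]+[C_1]=[B]-[C_2]$ lies in the interior of the triangle with vertices $0,[A],[B]$.*

*In particular, $C$ is semistable if this triangle has no interior lattice point.*

*Proof.* The exact triangle $B\to C\to A[1]$ puts the phases of $C$ in the closed interval.

If the upper endpoint occurs, there is a nonzero map $D\to C$ with $D$ stable of phase $\phi(A)+1$. Since $\operatorname{Hom}(D,B)=0$, the composite $D\to A[1]$ is nonzero, hence an isomorphism. This splits the triangle and forces $h=0$. Dually, the lower endpoint does not occur. This proves (1).

The phases of the classes therefore satisfy
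$$\phi(B)<\phi([C_2])<\phi([C])<\phi([C_1])<\phi(A)+1.$$
The last two inequalities say that $p$ lies strictly inside the angle of the triangle at $[A]$. The first two say the same at $[B]$. This proves (2). ∎

Let each of $\Sigma_1,\Sigma_2$ be a moduli space as above, or a single stable object, possibly shifted. Assume that $0<\phi(B)-\phi(A)<1$ for $A\in\Sigma_1$ and $B\in\Sigma_2$. By stability and (2.2), $\operatorname{Ext}^i(A,B)=0$ for $i\ne0,1$.

The relative $R\mathrm{Hom}$ on $\Sigma_1\times\Sigma_2$ is thus locally a complex $V^0\to V^1$ of vector bundles. The zero schemes of $\mathcal O(-1)\to V^1$ in $\mathbb P(V^0)$ glue to a projective scheme
$$H(\Sigma_1,\Sigma_2)=\{(A,B,[h]) : 0\neq h\in\operatorname{Hom}(A,B)\}.$$
It carries a line bundle $\mathcal O(1)$ and a universal map. Its fibres over $\Sigma_1\times\Sigma_2$ are the projective spaces $\mathbb P\operatorname{Hom}(A,B)$.

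**Lemma 3.2.** *Let $h:A\to B$ be a point of $H(\Sigma_1,\Sigma_2)$, with cone $C$. Assume one of the following:*

- *(i) $\Sigma_2$ is the moduli space of $B$, and $\operatorname{Ext}^2(C,B)=0$;*
- *(ii) $\Sigma_1$ is the moduli space of $A$, and $\operatorname{Ext}^1(A,C)=0$.*

*Then $H(\Sigma_1,\Sigma_2)$ is smooth at this point, of dimension $\dim\Sigma_1+\dim\Sigma_2+\chi(A,B)-1$.*

*Proof.* The derivative of the defining section along the fibre of $\mathbb P(V^0)$ has cokernel $\operatorname{Ext}^1(A,B)$. Along $\Sigma_2$, respectively $\Sigma_1$, the induced derivative is the obstruction to extending $h$. Up to sign, this is composition with $h$:
$$\operatorname{Ext}^1(B,B)\to\operatorname{Ext}^1(A,B),\qquad\text{respectively}\qquad\operatorname{Ext}^1(A,A)\to\operatorname{Ext}^1(A,B).$$
The cokernels embed in $\operatorname{Ext}^2(C,B)$ and $\operatorname{Ext}^1(A,C)$ respectively. So in either case the section vanishes transversally. ∎

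**Lemma 3.3.** *Let $v=u+w$ be primitive, with at least one of $u,w$ primitive. Consider the set of $E\in M(v)$ that fit in an exact triangle $A\to E\to B$, where $A,B$ are semistable of classes $u,w$ and*
$$0\le\phi(A)<\phi(E)<\phi(B)\le\tfrac13.$$
*The closure of this set has codimension at least $-\chi(u,w)$.*

*Proof.* By (2.2), $\operatorname{Ext}^2(B,E)=\operatorname{Ext}^2(E,A)=0$. If $u$ is primitive, Lemma 3.2(i) shows that $H(M(u),M(v))$ is smooth at $A\to E$, of dimension
$$1-\chi(u,u)+\dim M(v)+\chi(u,v)-1=\dim M(v)+\chi(u,w).$$
If $w$ is primitive, Lemma 3.2(ii) gives the same dimension for $H(M(v),M(w))$ at $E\to B$. Now project to $M(v)$. ∎

## 4. The link

In §§4–6, fix an even integer $a\ge4$ and put
$$v=(a,1),\qquad\gamma=(1,-1),\qquad v'=v-\gamma=(a-1,2).$$
These classes are primitive. Write $M=M(v)$, $M'=M(v')$ and $F=M(\gamma)$. Objects of $F$ have phase $-1/3$, and $0<\phi(v)<\phi(v')<1/3$. From (2.1),
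$$\dim M=a^2+a+2,\qquad\dim M'=a^2+4,\qquad\dim F=2,$$
$$\chi(\gamma,v)=1,\qquad\chi(\gamma,v')=2,\qquad\chi(v',\gamma)=1-a.$$
We study exact triangles
$$G\xrightarrow{\,f\,}E\longrightarrow E'\xrightarrow{\,\xi\,}G[1],\qquad G\in F.\tag{4.1}$$

**Lemma 4.1.** *In (4.1), suppose that $E\in M$ and $f\ne0$. Then $\phi^+(E')\le1/3$. Moreover, $E'$ is stable whenever $E$ lies outside a fixed closed subset of $M$ of codimension at least $3$.*

*Proof.* Both assertions are clear for stable $E'$, so suppose that $E'$ is unstable. Apply Lemma 3.1 to $f$. The phases of $E'$ lie in $(\phi(v),2/3)$. The interior lattice points of the triangle with vertices $0,(1,-1),(a,1)$ are $(m,0)$, with $1\le m\le a/2$.

Every HN factor of $E'$ has positive second coordinate. So there are exactly two factors $C_1,C_2$, of classes $(m-1,1)$ and $(a-m,1)$. Both are stable, and $\phi(C_1)\le1/3$.

The composite $E\to C_2$ is nonzero, since $\operatorname{Hom}(G[1],C_2)=0$. The triangle with vertices $0,(a,1),(a-m,1)$ has no interior lattice point. By Lemma 3.1, the cone of this composite is $A[1]$, with $A$ semistable of class $(m,0)$ and phase $0$.

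Lemma 3.3 applies to $A\to E\to C_2$. It gives codimension at least $m(a-m)\ge3$. ∎

**Lemma 4.2.** *In (4.1), suppose that $E'\in M'$ and $\xi\ne0$. Then $\phi^-(E)\ge0$. Moreover, $E$ is stable whenever $E'$ lies outside a fixed proper closed subset of $M'$.*

*Proof.* Suppose that $E$ is unstable. Apply Lemma 3.1 to $\xi$, whose cone is $E[1]$. The phases of $E$ lie in $(-1/3,\phi(v'))$. The interior lattice points of the triangle with vertices $0,(a-1,2),(-1,1)$ are $(m-1,1)$, with $1\le m\le a/2$.

Thus every nontrivial HN step $E_1\to E\to E_2$ has $[E_1]=(a-m,1)$ and $[E_2]=(m,0)$ for some such $m$. If there were three or more factors, the last two would both have phase $0$. So there are exactly two, $E_1$ is stable, and $\phi^-(E)=0$.

The composite $E_1\to E'$ is nonzero, since $\operatorname{Hom}(E_1,G)=0$. Its cone $Q$ has class $(m-1,1)$. The octahedral axiom gives an exact triangle $E_2\to Q\to G[1]$, so $\phi^+(Q)\le2/3$.

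All interior lattice points of the triangle with vertices $0,(a-m,1),(a-1,2)$ have second coordinate $1$. If $Q$ were unstable, then by Lemma 3.1 its first HN factor would have second coordinate $0$, and hence phase $1$. This is impossible, so $Q$ is stable.

Lemma 3.3 applies to $E_1\to E'\to Q$. It gives codimension at least $(a-m+1)(m-1)+1\ge1$. ∎

Let $P=H(M',F[1])$ be the space of triples $(E',G,[\xi])$. Let $P_G$ be its fibre over $G\in F$, with projection $\pi:P_G\to M'$. Let $N\subset F\times M$ be the set of pairs $(G,E)$ such that $\operatorname{Hom}(G,E)$ is one-dimensional and the cone of a generator is stable. Write $N_G\subset M$ for its fibre over $G$.

**Proposition 4.3.** *The following hold for every $G\in F$.*

1. *$P$ and $P_G$ are smooth and irreducible, and $\dim P_G=\dim M$.*
2. *$N$ is open, and $M\setminus N_G$ has codimension at least $2$.*
3. *The triangle (4.1) defines an open immersion $\iota:N\to P$ over $F$. Its image consists of the triples for which $E$ is stable and $\dim\operatorname{Hom}(G,E)=1$. On $N$ we have $\Phi(E)=\Phi(G)+\Phi(E')$.*

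*Proof.* (1) Lemma 4.2 and (2.2) give $\operatorname{Ext}^2(E',E)=0$ at every point of $P$. By Lemma 3.2(ii), $P$ and $P_G$ are smooth, and $P_G$ has dimension $\dim M'+a-2=\dim M$. Their fibres over $M'\times F$ and $M'$ are projective spaces of dimension at least $a-2$. So both are connected, hence irreducible.

(2) Since $\chi(\gamma,v)=1$, the space $\operatorname{Hom}(G,E)$ is always nonzero. It is one-dimensional exactly on the open set where $\operatorname{Ext}^1(G,E)=0$. There the Hom spaces form a line bundle, and the cones form a family. Thus $N$ is open.

Put $I_G=H(\{G\},M)$. Lemma 4.1 and (2.2) give $\operatorname{Ext}^2(E',E)=0$ at every point of $I_G$. By Lemma 3.2(i), $I_G$ is smooth of dimension $\dim M$. Its fibres over $M$ are nonempty projective spaces, so it is irreducible.

Hence the locus in $M$ over which these fibres have positive dimension has codimension at least $2$. Together with Lemma 4.1, this proves (2).

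(3) If all three objects in (4.1) are stable, then $f$ and $\xi$ are both nonzero, because stable objects are indecomposable. Taking the cone of the universal $f$ gives a morphism from $N$ to the stated open subset of $P$. Taking the shifted cone of the universal $\xi$ gives a morphism back.

Stable objects have only scalar automorphisms, so these morphisms are mutually inverse on closed points. Both spaces are reduced, so they are inverse isomorphisms. The last assertion is the additivity of $\Phi$. ∎

## 5. The cylinder

*Proof of Theorem A(1).* Fix $G\in F$. By Lemma 4.2 and Proposition 4.3, there is a dense open $W\subset M'$ such that for every $E'\in W$:

- $\dim\operatorname{Ext}^1(E',G)=a-1$;
- every nonzero $\xi\in\operatorname{Ext}^1(E',G)$ gives a stable object $E$;
- the fibre $\pi^{-1}(E')$ meets $\iota(N_G)$.

By the third condition, some such $E$ has $\operatorname{Ext}^1(G,E)=0$. Since $\operatorname{Ext}^2(G,G)=0$, it follows that $\operatorname{Ext}^1(G,E')=0$. Thus $\operatorname{Hom}(G,E')$ has dimension $2$. The spaces $\operatorname{Ext}^1(E',G)$ and $\operatorname{Hom}(G,E')$ therefore form vector bundles on $W$.

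For any $\xi$, the triangle (4.1) gives an exact sequence
$$0\to\operatorname{Hom}(G,G)\to\operatorname{Hom}(G,E)\to\operatorname{Hom}(G,E')\xrightarrow{\ \mu(\xi)\ }\operatorname{Ext}^1(G,G),$$
where $\mu(\xi)$ is composition with $\xi$. This is a map between two-dimensional spaces, and it depends linearly on $\xi$. By Proposition 4.3(3),
$$\iota(N_G)\cap\pi^{-1}(W)=\{[\xi]:\det\mu(\xi)\ne0\}.$$

For general $c$, the fibre $X'=M'_{c-\Phi(G)}$ is smooth, irreducible and meets $W$. Choose a nonempty affine open $U\subset X'\cap W$ on which both bundles are trivial, and put $n=a-2\ge2$. Then $X=M_c$ contains an open subset isomorphic to
$$(U\times\mathbb P^n)\setminus\{q=0\},\qquad q=l_1l_2-l_3l_4\ne0,$$
where the $l_i$ are linear forms with coefficients in $\mathcal O(U)$.

Regard $q$ as a quadratic form over $\mathbb C(U)$. We shrink $U$ as needed to make the following linear changes of coordinates regular.

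*Case $\operatorname{rank}q\le2$.* Choose coordinates in which $q=q(x_0,x_1)$. In the chart $x_0=1$, the complement of $\{q=0\}$ is $Z\times\mathbb A^{n-1}$, where $Z=\{q(1,x_1)\neq0\}\subset U\times\mathbb A^1$.

*Case $\operatorname{rank}q\ge3$.* The form $q$ vanishes on $\{l_1=l_3=0\}$, which has codimension at most $2$. Its radical has codimension at least $3$. So $q$ has an isotropic vector over $\mathbb C(U)$ outside its radical. Hence there are coordinates in which
$$q=x_0x_1+q'(x_2,\dots,x_n).$$
In the chart $x_0=1$, the functions $q,x_2,\dots,x_n$ identify the complement of $\{q=0\}$ with $U\times\mathbb G_m\times\mathbb A^{n-1}$.

Since $n-1=a-3$, this finishes the proof. ∎

## 6. The Picard group

Let $J^\circ\subset J$ be a dense open set over which $\Phi:M\to J$ is smooth, with fibres as in Fact 1. Let $\mathbb L=R^2\Phi_*\mathbb Q$, a local system on $J^\circ$. For $c'\in J$, define
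$$\tau_{c'}:F\to J,\quad G\mapsto c'+\Phi(G),\qquad F_{c'}=\tau_{c'}^{-1}(J^\circ).$$

**Lemma 6.1.** *For general $c'$, the local system $\tau_{c'}^*\mathbb L$ on $F_{c'}$ is trivial.*

*Proof.* Fix $G_0\in F$. For general $c'$ the following hold:

- $c=c'+\Phi(G_0)$ lies in $J^\circ$;
- the complement of $X_0=M_c\cap N_{G_0}$ in $X=M_c$ has codimension at least $2$;
- $X'=M'_{c'}$ is a smooth Fano variety;
- the preimage $P_0$ of $X'$ in $P_{G_0}$ is smooth.

These follow from Fact 1, Proposition 4.3 and generic smoothness.

The fibres of the proper map $\pi:P_0\to X'$ are projective spaces of positive dimension. By proper base change, $\pi_*\mathbb Q=\mathbb Q$ and $R^1\pi_*\mathbb Q=0$, while $c_1(\mathcal O(1))$ trivializes $R^2\pi_*\mathbb Q$. Since $X'$ is Fano, the Leray spectral sequence shows that $H^2(P_0,\mathbb Q)$ is spanned by the classes of $\mathcal O(1)$ and of $\pi^*\operatorname{Pic}X'$.

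The map $\iota$ embeds $X_0$ as an open subset of the smooth variety $P_0$. Thus every line bundle on $X_0$ extends to $P_0$. Also, $\operatorname{Pic}X=\operatorname{Pic}X_0$, and
$$\operatorname{Pic}(X)\otimes\mathbb Q=H^2(X,\mathbb Q)=H^2(X_0,\mathbb Q).$$
Therefore $H^2(X,\mathbb Q)$ is spanned by the classes of $\iota^*\mathcal O(1)$ and of $\iota^*\pi^*\operatorname{Pic}X'$.

Now let $G$ vary while $X'$ stays fixed. The variety
$$\mathcal X=\{(G,E)\in F_{c'}\times M:\ \Phi(E)=c'+\Phi(G)\}$$
is smooth and projective over $F_{c'}$, with fibre $X$ over $G_0$. The composite $\mathcal X\cap N\to P\to M'$ lands in $X'$.

So all the spanning line bundles above are defined on the open set $\mathcal X\cap N$. They extend to $\mathcal X$, because $\mathcal X$ is smooth. Hence $H^2(\mathcal X,\mathbb Q)\to H^2(X,\mathbb Q)$ is surjective, and $\pi_1(F_{c'})$ acts trivially. ∎

**Lemma 6.2.** *The local system $\mathbb L$ is trivial.*

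*Proof.* Let $D$ be a divisorial component of $J\setminus J^\circ$. Let $D^\circ\subset D$ be the open set where $J\setminus J^\circ$ is smooth. We claim that the map
$$F\times D^\circ\to J,\qquad(G,d)\mapsto d-\Phi(G)$$
is dominant. Otherwise the closure of its image is an irreducible divisor, equal to $D-\Phi(G)$ for every $G$. Then $D$ is invariant under all differences $\Phi(G)-\Phi(G')$. These generate $J$, a contradiction.

By generic smoothness, for general $c'$ the map $\tau_{c'}$ meets $D^\circ$ transversally at some point. A small transverse disc in $F$ gives a loop in $F_{c'}$ that maps to a meridian of $D$. By Lemma 6.1, this meridian acts trivially on $\mathbb L$.

Such meridians normally generate the kernel of the surjection $\pi_1(J^\circ)\to\pi_1(J)$. So the monodromy of $\mathbb L$ factors through $\pi_1(J)$. Both maps
$$\pi_1(F_{c'})\to\pi_1(F)\to\pi_1(J)$$
are surjective, the second by Fact 2. Applying Lemma 6.1 again finishes the proof. ∎

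*Proof of Theorem A(2).* By Lemma 6.2 and the global invariant cycle theorem [De, Théorème 4.1.1], the restriction $H^2(M,\mathbb Q)\to H^2(X,\mathbb Q)$ is surjective. Fact 1 then gives $b_2(X)=1$. The Picard group of a smooth Fano variety is torsion-free, and $K_X$ is primitive by Fact 1. Hence $\operatorname{Pic}X=\mathbb ZK_X$. ∎

## 7. Stable irrationality

Put $k=\mathbb C(Y)$, and let $\eta\in Y(k)$ be the generic point. We first show that a decomposition of the diagonal in K-theory gives one in the Chow group. The key point is that only $\mathrm{ch}_2$ enters, so no denominators appear.

**Proposition 7.1.** *If $[\mathcal O_\eta]=[\mathcal O_{y_0}]$ in $K_0(Y_k)$ for some $y_0\in Y(\mathbb C)$, then $Y$ has a decomposition of the diagonal.*

*Proof.* By the localization sequence, $[\mathcal O_\Delta]-[\mathcal O_{Y\times y_0}]$ comes from the Grothendieck group of coherent sheaves on $D\times Y$, for some closed $D\subsetneq Y$. Resolution of singularities, localization and induction on $\dim D$ give
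$$[\mathcal O_\Delta]-[\mathcal O_{Y\times y_0}]=\sum_i(j_i\times\mathrm{id})_*z_i.\tag{7.1}$$
Here each $W_i$ is smooth, connected and projective of dimension at most $2$, each $j_i:W_i\to Y$ has image in $D$, and $z_i\in K_0(W_i\times Y)$.

Apply the Chern character to (7.1), and take the Künneth component in $H^3(Y)\otimes H^3(Y)$. The left side gives the $(3,3)$-component of $[\Delta]$.

By Grothendieck–Riemann–Roch, the $i$-th term on the right has Chern character
$$(j_i\times\mathrm{id})_*\big(\mathrm{ch}(z_i)\cdot t_i\big),$$
where $t_i=\mathrm{td}(W_i)/j_i^*\mathrm{td}(Y)$ is an even-degree class on $W_i$ with constant term $1$.

The map $j_{i*}$ raises degrees by $6-2\dim W_i$. So only surfaces $W_i$ contribute. They contribute through the component of $\mathrm{ch}_2(z_i)=\frac12c_1(z_i)^2-c_2(z_i)$ in $H^1(W_i)\otimes H^3(Y)$.

Since $H^1(Y)=0$, we have $c_1(z_i)\in H^2(W_i)\oplus H^2(Y)$. Thus $c_1(z_i)^2$ has no such component. It follows that the integral cycle
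$$\Gamma=-\sum_{\dim W_i=2}(j_i\times\mathrm{id})_*c_2(z_i),$$
which is supported on $D\times Y$, has the same $(3,3)$-component as $\Delta$.

The group $H^*(Y,\mathbb Z)$ is torsion-free. Its even part is generated by the classes of $Y$, a hyperplane section $h$, a line $\ell$ and a point. Hence, for some integers $n_i$,
$$[\Delta]-[\Gamma]=n_0[Y\times y_0]+n_1[h\times\ell]+n_2[\ell\times h]+n_3[y_0\times Y]$$
in $H^6(Y\times Y,\mathbb Z)$. Pushing forward to the first factor gives $n_0=1$. The last three cycles do not dominate the first factor, so Fact 4 applies. ∎

We now place the class of the generic point inside the moduli spaces.

Call a family $\mathcal E$ of objects of $M(w)$ over a dense open $U\subset Y$ a *point family* if
$$[\mathcal E]=[\mathcal O_\Delta]|_{U\times Y}+\mathrm{pr}_2^*z\quad\text{in }K_0(U\times Y)$$
for some $z\in K_0(Y)$. Since $Y$ is rationally connected, the map $y\mapsto\Phi(\mathcal E_y)$ is constant. We call this constant the *value* of the family.

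The sheaves $\mathcal K_y$ of Fact 3 form a point family of class $(1,1)$. Indeed, over a small enough $U$ there is an exact sequence
$$0\to\mathcal K\to\mathcal O^4\to\mathrm{pr}_2^*\mathcal O_Y(1)\to\mathcal O_\Delta\to0.$$

**Lemma 7.2.** *Let $\mathcal E$ be a point family of value $c$, whose class $w$ has positive coordinates. Let $A$ be a stable object of class $u$ and phase in $[0,1/3]$. Assume that $u,w$ are linearly independent, that $u+w$ is primitive, and that the triangle with vertices $0,w,-u$ has no interior lattice point. Then there is a point family of class $u+w$ and value $c+\Phi(A)$.*

*Proof.* We have $0<|\phi(w)-\phi(u)|<1/3$. By (2.1), both $\chi(w,u)$ and $\chi(u,w)$ are negative.

Suppose that $\phi(u)<\phi(w)$. By stability and (2.2), $\operatorname{Ext}^i(\mathcal E_y,A)=0$ for $i\ne1$. So the spaces $\operatorname{Ext}^1(\mathcal E_y,A)$ form a vector bundle of positive rank.

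Shrink $U$ to an affine open set on which this bundle has a nowhere vanishing section. The section defines a family of nonsplit extensions, of class $[\mathcal E]+\mathrm{pr}_2^*[A]$. Its members are stable by Lemma 3.1, applied to $\mathcal E_y\to A[1]$.

If $\phi(u)>\phi(w)$, use maps $A\to\mathcal E_y[1]$ instead. The relevant lattice triangle is then the negative of the given one. ∎

The three lattice conditions in the lemma hold whenever $\det(u,w)=\pm1$.

**Lemma 7.3.** *Let $a,b$ be coprime positive integers. There is a point family of class $(a,b)$. If $a+b\ge5$, every $c\in J$ is the value of such a family. If $a+b=4$, a general $c$ is.*

*Proof.* If $(a,b)\ne(1,1)$, write $(a,b)=u+w$ as the sum of its Farey parents. These have nonnegative coordinates and satisfy $\det(u,w)=\pm1$. At least one of them has positive coordinates. Fact 1, Lemma 7.2 and induction on $a+b$ give the first assertion.

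Suppose that $a,b\ge2$. Neither parent is $\alpha$ or $\beta$, so both have positive coordinates. One of them, say $u$, differs from $(1,1)$. Then $\dim M(u)\ge8$, so $\Phi:M(u)\to J$ is surjective. Apply Lemma 7.2 to a point family of class $w$ and an arbitrary $A\in M(u)$.

Suppose that $b=1$ and $a\ge4$. Starting from $\mathcal K$, add $a-1\ge3$ arbitrary objects of $M(\alpha)$, one at a time. Every value occurs, because $M(\alpha)^3\to J$ is surjective. For $a=1$ and $b\ge4$, use $M(\beta)$ in the same way.

Finally, for $(3,1)$ and $(1,3)$, apply Lemma 7.2 to $\mathcal K$ and the objects of Fact 5. The triangles with vertices $0,(1,1),(-2,0)$ and $0,(1,1),(0,-2)$ have no interior lattice points. ∎

*Proof of Theorem B and of Theorem A(3).* Let $c$ be general, so that $X=M(a,b)_c$ is smooth and projective. Lemma 7.3 gives a point family $\mathcal E$ of value $c$, and hence a morphism $g:U\to X$. After shrinking $U$, the family $\mathcal E$ is the pullback of the universal family $\mathcal U$ on $X\times Y$. Fix $y_0\in U(\mathbb C)$.

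Suppose that $X$ is universally $\mathrm{CH}_0$-trivial. Then the $k$-points $g(\eta)$ and $g(y_0)$ are rationally equivalent on $X_k$. Their structure sheaves therefore have the same class in $K_0(X_k)$, since a principal divisor on a normal curve has class zero in K-theory.

Apply the homomorphism $K_0(X_k)\to K_0(Y_k)$ defined by the kernel $\mathcal U$. We obtain $[\mathcal E_\eta]=[\mathcal E_{y_0}]$, that is,
$$[\mathcal O_\eta]+z=[\mathcal O_{y_0}]+z\quad\text{in }K_0(Y_k).$$
By Proposition 7.1, $Y$ has a decomposition of the diagonal, contrary to assumption.

Smooth projective varieties that are stably or retract rational are universally $\mathrm{CH}_0$-trivial. This proves Theorem B. Theorem A(3) follows from it and Fact 4. ∎

For $a=4$, Theorem A gives a counterexample to the Question in dimension $17$. The smallest dimension of a counterexample thus lies between $5$ and $17$. We do not determine it.
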